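\documentclass[10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HI}{\mathcal{H}_I}
\newcommand{\BK}{\mathsf{K}}
\newcommand{\gh}{\widehat g}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Complete expansions for hitting a cone]{Hitting a cone by correlated Brownian motion with drift: complete expansions, sharp bounds and the Pickands constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

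{\bf Abstract:} We study
\[
P(u)=\PP\{\exists_{t\ge0}\ -u\alpha+X(t)-\mu t\in[0,\infty)^d\},
\]
where $X$ is a correlated Brownian motion. D\k{e}bicki, Hashorva, Ji and Rolski found the first-order asymptotics of $P(u)$ in terms of a multidimensional Pickands constant. We expand $P(u)$ to all orders whenever it tends to zero, also uniformly across the directions $\alpha$ where dimension reduction sets in. We evaluate the Pickands constant in every dimension as a geometrically convergent series of explicit integrals. Outside the critical directions, the first-order approximation is an upper bound for every $u>0$. Without dimension reduction, the partial sums of the expansion are alternately upper and lower bounds. The expansion extends to convex polyhedral cones with any number of facets.

{\bf Key Words:} multidimensional Brownian motion; simultaneous ruin; asymptotic expansion; Lundberg inequality; equilibrium measure; multidimensional Pickands constants.

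{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60J45

\section{Introduction}

Let $X(t)=AB(t)$, $t\ge0$, where $B$ is a standard Brownian motion in $\R^d$, $d\ge2$, and $A$ is an invertible matrix. For $\alpha,\mu\in\R^d$ put $\Sigma=AA^\top$, $Y(t)=X(t)-\mu t$, $\U=[0,\infty)^d$ and
\[
P(u)=\PP\{\exists_{t\ge0}\ -u\alpha+Y(t)\in\U\},\qquad u>0 .
\]
In risk theory this is the probability that $d$ portfolios are ruined at the same moment.

In one dimension $P(u)$ is an exponential function of $u$. For the logarithmic asymptotics in higher dimensions see \cite{Col,DKMR}. D\k{e}bicki, Hashorva, Ji and Rolski \cite[Theorem 3.1]{DHJR} proved that if $\alpha_i>0$ and $\mu_i>0$ for some $i$, then as $u\to\infty$
\begin{equation}\label{old}
P(u)\sim C_I\HI\,u^{\frac{1-m}2}e^{-\frac{\gh}2u},\qquad\text{where}\quad
\frac{\mu\cdot w}{16\prod_{i\in I}w_i}\le\HI<\infty .
\end{equation}
The index set $I$, its size $m$, the vector $w$ and the constants $\gh,C_I$ come from a quadratic optimization problem recalled in Section \ref{s:prel}. The multidimensional Pickands constant is
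\begin{equation}\label{pick}
\HI=\lim_{T\to\infty}\frac1T\int_{\R^m}e^{w_I\cdot x}\,\PP\{\exists_{t\in[0,T]}\ Y_I(t)>x\}\,dx .
\end{equation}

Related asymptotics are known for random walks hitting a smooth set \cite{BM} or an orthant \cite{PB}, for L\'evy processes \cite{BP}, for vector-valued Gaussian processes \cite{DHW} and for fractional Brownian motion \cite{DJN}. These are first-order results. On a finite horizon there are also bounds that are sharp up to a constant factor \cite{DHK}. We know of no rate of convergence in \eqref{old}, and of no evaluation of $\HI$ in general dimension.

We improve \eqref{old} in three ways, under the necessary and sufficient condition for $P(u)\to0$. Our main result, Theorem \ref{T1}, is the complete expansion
\[
P(u)=u^{\frac{1-m}2}e^{-\frac{\gh}2u}\bigl(C_I\HI+c_1u^{-1/2}+c_2u^{-1}+\cdots\bigr).
\]
It has a version that is locally uniform in $\alpha$, also where $m$ jumps, and whose relative error can be made exponentially small. Theorem \ref{T2} gives geometrically convergent series for $P(u)$ and $\HI$, and replaces the number $16$ in \eqref{old} by the optimal number $1$. Theorem \ref{T3} gives inequalities for all $u>0$. In particular, outside the critical directions,
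\[
P(u)\le C_I\HI\,u^{\frac{1-m}2}e^{-\frac{\gh}2u},\qquad u>0,
\]
which is a Lundberg inequality with the best exponent, power and constant. The results of \cite{DHJR} cover the linear images of $\U$, and Theorem \ref{T4} extends the expansion to general convex polyhedral cones. We do not obtain a finite closed form for $\HI$.

The proofs use Chung's last exit formula \cite{Chung} in place of the double sum method. It identifies $\HI$ as a weighted capacity, much as in Spitzer's work on the Wiener sausage \cite{Spi}. The key step for the expansion is to continue this capacity analytically to weights with vanishing coordinates. The series comes from C.~Neumann's method of layer potentials; see \cite{Dur,Lan} for its use with Brownian motion. What needs proof here is geometric convergence on an unbounded surface with edges and with exponentially growing data. The inequalities rest on a Kontorovich--Lebedev representation of a kind familiar from diffraction by cones \cite{BDSS}. We derive it in every dimension and exploit the positivity of its spectral density.

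Section \ref{s:prel} contains notation and background. Section \ref{s:main} states the results and treats special cases, and Section \ref{s:proofs} contains the proofs. Some computations are left to the Appendix.

\section{Preliminaries}\label{s:prel}

Inequalities between vectors hold componentwise, and $e_1,\dots,e_d$ is the standard basis. We write
\[
x\cdot y=x^\top y,\quad |x|=\sum_i|x_i|,\quad \langle x,y\rangle=x^\top\Sigma^{-1}y,\quad \|x\|=\langle x,x\rangle^{1/2},\quad k=\|\mu\| .
\]
For $D\subset\{1,\dots,d\}$, the symbols $x_D$ and $\Sigma_{DD}$ denote sub-blocks, and $x^D=\prod_{i\in D}x_i$. We identify $\R^D$ with the vectors that vanish off $D$. The letter $\beta$ denotes a multi-index and $\partial$ the spatial gradient. The density of $X(t)$ is $\varphi_t$, that of $Y(t)$ is $p_t$, and $\BK_\nu$ is the Macdonald function. Positive constants $c,C,\delta$ may change from line to line.

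Put $\kappa(\theta)=\frac12\theta^\top\Sigma\theta-\mu\cdot\theta$. Let $\tau$ be the first time at which $\theta\cdot(x+Y(t))\ge0$. If $a\ge0$ and $\kappa(\theta)\le a$, optional stopping gives
\begin{equation}\label{mart}
\E[e^{-a\tau};\tau<\infty]\le e^{\theta\cdot x}.
\end{equation}
Define the open set
\[
\cA=\{\alpha:\ \theta\cdot\alpha>0\text{ and }\theta\cdot\mu>0\text{ for some }\theta\ge0\}.
\]
The hypothesis of \cite{DHJR} is the case $\theta=e_i$. It excludes, for example, $\alpha=(2,-1)$, $\mu=(-1,2)$.

\begin{lem}\label{Lopt}
$P(u)\to0$ if and only if $\alpha\in\cA$. In that case $\theta\cdot\alpha$ has a unique maximizer $w$ on $\{\theta\ge0:\kappa(\theta)\le0\}$, and $w$ is continuous in $\alpha$. With $v=\Sigma w-\mu$, there is $t_0>0$ such that
\begin{equation}\label{KKT}
\kappa(w)=0,\qquad w\cdot v=w\cdot\mu>0,\qquad\alpha\le t_0v,\qquad w\cdot\alpha=t_0\,w\cdot v .
\end{equation}
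The minimum $\gh$ of $\|y\|^2/t$ over $t>0$ and $y\ge\alpha+\mu t$ equals $2w\cdot\alpha$. It is attained only at $t=t_0$, $y=t_0\Sigma w$.
\end{lem}

The proof is in the Appendix. By the last assertion,
\[
I=\{i:w_i>0\},\qquad K=\{i\notin I:\alpha_i=t_0v_i\},\qquad J=\{i:\alpha_i<t_0v_i\}
\]
are the essential, weakly essential and unessential index sets of \cite{DHJR}. We put $m=\sharp I$ and call $\alpha$ \emph{critical} if $K\ne\emptyset$. The problem for the process $Y_I$ has maximizer $w_I>0$ and the same $t_0,\gh,\HI$. Note that $\|v\|=k$ and $e^{w\cdot z}p_t(z)=\varphi_t(z-vt)$.

A polyhedral cone $\Gamma'\subset w^\perp$ carries the Lebesgue measure of its span, which is a unit mass if $\Gamma'=\{0\}$. Put
\[
C_{\beta,j}(\Gamma')=\frac1{j!}\int_\R\int_{\Gamma'}r^j\,\bigl[(-\partial)^\beta\partial_t^j\varphi_t\bigr]_{t=t_0}(z-rv)\,dz\,dr,
\qquad \Gamma=\{z:z_I=0,\ z_K\ge0\}.
\]
Conditioning on the coordinates in $I$ shows that $C_{0,0}(\Gamma)$ is the constant $C_I$ of \cite{DHJR}.

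From now on $\mu\not\le0$. For $z\ne0$ let
\[
G(z)=\int_0^\infty p_t(z)\,dt,\qquad Q(z)=\int_0^\infty t^{-1}p_t(z)\,dt .
\]
These functions equal
\begin{equation}\label{bessel}
\frac{2e^{-\langle\mu,z\rangle}}{\sqrt{(2\pi)^d\det\Sigma}}\Bigl(\frac k{\|z\|}\Bigr)^{\nu}\BK_\nu(k\|z\|),
\end{equation}
with $\nu=d/2-1$ for $G$ and $\nu=d/2$ for $Q$.

Let $h(x)$ be the probability that $x+Y$ visits $\U$, so that $P(u)=h(-u\alpha)$. Let $\gamma$ be the time of the last visit, with $\gamma=\infty$ if there is none. One coordinate of $Y$ tends to $-\infty$. By Blumenthal's law, the process started in $\U$ enters the interior at once. So a visit implies $0<\gamma<\infty$ a.s., and open and closed orthants are interchangeable.

We use the following theorem of Chung \cite{Chung}. Suppose that a continuous Hunt process has a strictly positive, extended continuous potential density that is infinite exactly on the diagonal. Then its last exit distribution from a transient set is this density times a Radon measure on the boundary of the set, which does not depend on the starting point. In our case this \emph{equilibrium measure} $\cE$ satisfies
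\begin{equation}\label{chung}
\PP\{\gamma<\infty,\ x+Y(\gamma)\in dy\}=G(y-x)\cE(dy),\qquad h(x)=\int G(y-x)\,\cE(dy).
\end{equation}
For $d=1$, \eqref{chung} holds with $\cE=\mu\delta_0$ by direct computation. Since $h\le1$, the $\cE$-measure of unit balls is bounded. Hence we may define
\[
L(\theta)=\int e^{-\theta\cdot y}\cE(dy),\qquad\Lambda(\theta)=\theta_1\cdots\theta_d\,L(\theta),\qquad\theta>0 .
\]

\section{Main Results}\label{s:main}

Let $S(x)=\int_\U G(y-x)\,dy$ be the expected time that $x+Y$ spends in $\U$.

\begin{theo}\label{T1}
Let $\alpha\in\cA$. Then $\Lambda$ extends analytically to a neighbourhood of $w$, and $H(\theta)=\Lambda(\theta)/\theta^I$ satisfies $H(w)=\HI$.

(i) For every $N\ge1$, as $u\to\infty$,
\begin{equation}\label{expan}
P(u)=u^{\frac{1-m}2}e^{-\frac{\gh}2u}\Bigl(\sum_{n<N}c_nu^{-n/2}+O(u^{-N/2})\Bigr),
\end{equation}
where
\begin{equation}\label{coef}
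c_n=\sum_{|\beta|+j=n}\frac{\partial^\beta H(w)}{\beta!}\,C_{\beta,j}(\Gamma).
\end{equation}
In particular $c_0=C_I\HI$. If $K=\emptyset$, then $c_n=0$ for odd $n$.

(ii) For every compact $\cA_0\subset\cA$ there is $C$ such that, for all $\alpha\in\cA_0$, $N\ge1$ and $u\ge CN$,
\begin{equation}\label{unif}
\Bigl|P(u)-\sum_{|\beta|<N}\frac{\partial^\beta\Lambda(w)}{\beta!}\bigl[(\partial-w)^\beta S\bigr](-u\alpha)\Bigr|\le\Bigl(\frac{CN}u\Bigr)^{N/2}P(u).
\end{equation}
\end{theo}

For $N=1$, \eqref{unif} gives $P(u)=\Lambda(w)S(-u\alpha)(1+O(u^{-1/2}))$. This one formula covers all the regimes of \eqref{old} and the transitions between them. For $N=\lfloor u/(eC)\rfloor$ the relative error is exponentially small.

We next compute $L$, and with it $\HI$ and the function $\Lambda$. The boundary $\partial\U$ carries the Lebesgue measure of the facets $F_i=\{y:y_i=0,\ y_j>0\text{ for }j\ne i\}$. Define
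\[
\rho_0(y)=\mu_i,\qquad\rho_{n+1}(y)=\int_{\partial\U}z_i\,Q(z-y)\rho_n(z)\,dz,\qquad y\in F_i .
\]

\begin{theo}\label{T2}
(i) For all $\alpha\not\le0$, $u>0$ and $\theta>0$,
\[
P(u)=\sum_{n\ge0}\int_{\partial\U}G(y+u\alpha)\rho_n(y)\,dy,\qquad
L(\theta)=\sum_{n\ge0}\int_{\partial\U}e^{-\theta\cdot y}\rho_n(y)\,dy .
\]
Both series converge geometrically.

(ii) Let $\alpha\in\cA$ and $m\ge2$, and let $Q$ and $F_i$ refer to the $m$-dimensional process $Y_I$. Then, with geometric convergence,
\begin{equation}\label{Hseries}
\HI=\sum_{n\ge0}\ \sum_{i_0,\dots,i_n\in I}\mu_{i_n}\int_{F_{i_0}\times\dots\times F_{i_n}}e^{-w_I\cdot y^0}\prod_{l=1}^ny^l_{i_{l-1}}Q(y^l-y^{l-1})\,dy^0\cdots dy^n .
\end{equation}

(iii) For every $\alpha\in\cA$,
\[
\HI\ge\frac{\sum_{i\in I}w_i\max(\mu_i,0)}{\prod_{i\in I}w_i}\ge\frac{\mu\cdot w}{\prod_{i\in I}w_i}.
\]
Equality holds if $m=1$. For no value of $m$ can these bounds be multiplied by a constant greater than $1$.
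\end{theo}

We turn to bounds for finite $u$. Let $P_I(u)=\PP\{\exists_{t\ge0}\ Y_I(t)\ge u\alpha_I\}$. With norms computed from $\Sigma_{II}$, put
\[
\widehat P(u)=\frac{\HI\,(2\pi t_0u)^{\frac{1-m}2}}{\|\mu_I\|\sqrt{\det\Sigma_{II}}}\,e^{-\frac{\gh}2u},\qquad
\lambda=\|\alpha_I\|\|\mu_I\|,\qquad
\psi_s(r)=\sqrt{\frac{2r}\pi}\,e^r\BK_{\mathrm is}(r).
\]
Thus $\widehat P$ is the approximation \eqref{old} of $P_I$, and also that of $P$ if $K=\emptyset$.

\begin{theo}\label{T3}
Let $\alpha\in\cA$.

(i) For all $u>0$ we have $P(u)\le P_I(u)\le\widehat P(u)$. If $K=\emptyset$, then $P_I(u)-P(u)\le\sharp J\,e^{-(\gh/2+c)u}$ for some $c>0$.

(ii) Let $m\ge2$. There is a positive random variable $\xi$ with a finite exponential moment such that $P_I(u)=\widehat P(u)\,\E\psi_\xi(\lambda u)$. For all $N\ge0$ and $u>0$,
\begin{equation}\label{envel}
0<(-1)^N\Bigl(\frac{P_I(u)}{\widehat P(u)}-\sum_{n<N}\frac{(-1)^nb_n}{u^n}\Bigr)<\frac{b_N}{u^N},\qquad
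b_n=\frac{\E\prod_{j=0}^{n-1}\bigl(\xi^2+(j+\frac12)^2\bigr)}{n!\,(2\lambda)^n}.
\end{equation}
In particular $1-b_1/u<P_I(u)/\widehat P(u)<1$, and
\begin{equation}\label{b1}
\frac1{8\lambda}\le b_1\le\frac{m-1}{4\lambda}+\frac1{t_0}\sum_{i,j\in I}\frac{|(\Sigma_{II}^{-1})_{ij}|}{w_iw_j}.
\end{equation}
\end{theo}

\begin{remark}
If $K=\emptyset$ and $m\ge2$, then $c_{2n}=(-1)^nb_nc_0$. So the relative error in \eqref{old} has exact order $1/u$. The series in \eqref{expan} then diverges for every $u$, since $b_n\ge c^n n!$.
\end{remark}

We now look at some special cases and an extension.

\subsection{Independent and negatively associated components}
Suppose that $\Sigma^{-1}\alpha>0$ and $a=\Sigma^{-1}\mu>0$, as in \cite[Section 3.3]{DHJR}. Then $m=d$, $t_0=\|\alpha\|/\|\mu\|$ and $w=a+\Sigma^{-1}\alpha/t_0$. In this case the rate of convergence of the series is explicit.

\begin{korr}\label{C1}
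The $n$-th term of \eqref{Hseries} has absolute value at most
\[
\bigl(1-2\PP\{X(1)\ge0\}\bigr)^n\ \frac{\sum_i|\mu_i|a_i}{\prod_ia_i}.
\]
For independent components the ratio is $1-2^{1-d}$.
\end{korr}

\subsection{A critical two-dimensional case}
Let $\Sigma$ be the identity and $\alpha=\mu=(1,0)$. Then $w=(2,0)$, $v=(1,0)$, $t_0=1$, $I=\{1\}$, $K=\{2\}$ and $H(w)=1$. All $\rho_n$ are non-negative and $\rho_1>0$ on $F_2$. Hence
\[
H(2,s)=sL(2,s)\ge1+s\int_{F_2}e^{-2y_1}\rho_1(y)\,dy,\qquad s>0,
\]
and $\partial_2H(w)>0$. The other two terms of $c_1$ in \eqref{coef} have integrands odd in $r$, so $c_1=\partial_2H(w)/\sqrt{2\pi}>0$. Thus in critical directions odd powers of $u^{-1/2}$ do occur, and the approximation \eqref{old} need not be an upper bound.

\subsection{General polyhedral cones}
Let $\V=\{y:\ell_j\cdot y\ge0,\ 1\le j\le n\}$ have non-empty interior, where $n$ is arbitrary and $\ell_j\ne0$. Let $\V^*$ be the cone generated by the $\ell_j$, and let $P_\V(u)$ be the probability that $-u\alpha+Y$ visits $\V$. The proof of Lemma \ref{Lopt} shows that $P_\V(u)\to0$ exactly when some $\theta\in\V^*$ has $\theta\cdot\alpha>0$ and $\theta\cdot\mu>0$. In that case define $w,v,t_0$ and $\gh=2w\cdot\alpha$ as before, with $\theta\in\V^*$ in place of $\theta\ge0$. The point $y^*=t_0v-\alpha$ lies in the face $F=\V\cap w^\perp$. Put $m=d-\dim F$.

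\begin{theo}\label{T4}
If $P_\V(u)\to0$, then $P_\V$ has an expansion of the form \eqref{expan} with $c_0>0$. If $y^*$ lies in the relative interior of $F$, then $P_\V(u)\le c_0u^{(1-m)/2}e^{-\gh u/2}$ for all $u>0$.
\end{theo}

\section{Proofs of Main Results}\label{s:proofs}

\subsection{Analysis of the last exit time}
Put $\eta(x)=\E e^{-\gamma}$. By the Markov property, $\E\eta(x+Y(t))=\E[e^{t-\gamma};t\le\gamma<\infty]$. Integrating over $t$ gives
\begin{equation}\label{renew}
h(x)=\eta(x)+\int_0^\infty\E\eta(x+Y(t))\,dt .
\end{equation}

\begin{lem}\label{Lcap}
Let $d\ge1$. If $\theta>0$ and $\kappa(\theta)<1$, then $\int e^{-\theta\cdot x}\eta(x)\,dx=L(\theta)/(1-\kappa(\theta))$. If $m=d$, then $\HI=L(w)$.
\end{lem}

\begin{proof}
By \eqref{chung},
\[
\PP\{t<\gamma<\infty\}=\E h(x+Y(t))=\int_t^\infty\!\!\int p_s(y-x)\,\cE(dy)\,ds .
\]
Hence $\int e^{-\theta\cdot x}\,\PP\{\gamma\in ds\}\,dx=L(\theta)e^{s\kappa(\theta)}ds$, which gives the first claim.

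Let $m=d$, and let $\tau$ be the time of the first visit to $\U$. The integral in \eqref{pick} equals
\[
\int e^{-w\cdot x}\PP\{\tau\le T\}\,dx=TL(w)+\int e^{-w\cdot x}\,\E[h(x+Y(T));\tau\le T]\,dx .
\]
In the last integral substitute $z=x+Y(T)$ and reverse time. It becomes
\[
\int e^{-w\cdot z}h(z)\,\E[e^{w\cdot Y(T)};\tau'\le T]\,dz,\qquad\tau'=\inf\{s:Y(s)\le z\}.
\]
Since $\kappa(w)=0$ and $\kappa(w/2)<0$, the expectation equals
\[
\E[e^{w\cdot Y(\tau')};\tau'\le T]\le e^{w\cdot z/2}\,\E[e^{w\cdot Y(\tau')/2};\tau'\le T]\le e^{w\cdot z/2}.
\]
Inequality \eqref{mart} with $\theta_i=w_i/2-\delta\operatorname{sgn}z_i$ gives $h(z)\le e^{w\cdot z/2-\delta|z|}$. So the last integral is bounded in $T$.
\end{proof}

For $D\supset I$ let $\eta_D$ be the function $\eta$ for the set $\{y:y_D\ge0\}$. It depends only on $x_D$. Put $\chi_j=\mathbf 1\{x_j\ge0\}$ and
\[
f_D=\sum_{I\subset E\subset D}(-1)^{\sharp(D\setminus E)}\,\eta_E\,\chi^{D\setminus E}.
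\]

\begin{lem}\label{Ldec}
We have $\eta=\sum_{D\supset I}f_D\,\chi^{D^c}$ and $|f_D(x)|\le Ce^{w\cdot x-\delta|x_D|}$. This also holds for singular $\Sigma$ and any $w\ge0$ with support $I$ such that $\kappa(w)=0>\kappa(w/2)$.
\end{lem}

\begin{proof}
The identity is inclusion--exclusion. For $E\supset I$, apply \eqref{mart} with $a=1$ and $\theta=w-\delta\sum_{i\in I}\operatorname{sgn}(x_i)e_i$, where $\delta$ is small. This gives
\begin{equation}\label{d1}
\eta_E(x)\le e^{w\cdot x-\delta|x_I|},
\end{equation}
which settles $D=I$. We claim that for $j\notin E$, with a smaller $\delta$,
\begin{equation}\label{d2}
|\eta_{E\cup\{j\}}(x)-\eta_E(x)\chi_j|\le e^{w\cdot x-\delta|x_I|-\delta|x_j|}.
\end{equation}
If $x_j<0$, add $\delta e_j$ to the above $\theta$. Let $x_j\ge0$. The two last exit times coincide unless the path visits $\{y_E\ge0,\ y_j<0\}$. By \eqref{mart} with $a=0$ and $\theta=w/2-\delta e_j$, this has probability at most $e^{w\cdot x/2-\delta x_j}$. The left side of \eqref{d2} is also bounded by the right side of \eqref{d1}. Take the geometric mean of these two bounds, with a small weight on the first. Since $|w\cdot x|\le C|x_I|$, this proves \eqref{d2}.

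For $D\ne I$, choose $j\in D\setminus I$ with the largest $|x_j|$. Pair the terms $E$ and $E\cup\{j\}$ of $f_D$ and apply \eqref{d2}.
\end{proof}

In the next three lemmas and the proof of Theorem \ref{T1}, we write $x=-u\alpha$ and $T=t_0u/2$. Thus $w\cdot x=-\gh u/2$.

\begin{lem}\label{Lneg}
(a) Locally uniformly in $\alpha\in\cA$,
\[
h(x)=\int_T^\infty\E\eta(x+Y(t))\,dt+O(e^{w\cdot x-cu}).
\]
(b) If $\ell\cdot\alpha<t_0\,\ell\cdot v$, then $x+Y$ visits $\{y:w\cdot y\ge0\ge\ell\cdot y\}$ with probability at most $e^{w\cdot x-cu}$.
\end{lem}

\begin{proof}
(a) Take $\theta=(1+s)w$, with $0<s\le1/2$ so small that $\kappa(\theta)=s(1+s)w\cdot\mu\le1$. By \eqref{mart}, $\eta(y)\le e^{\theta\cdot y}$. So for $0\le t\le T$,
\[
\E\eta(x+Y(t))\le e^{\theta\cdot x+T\kappa(\theta)}\le e^{w\cdot x-su\,w\cdot\alpha/4}.
\]
Now use \eqref{renew}.

(b) Choose $b$ with $\ell\cdot\alpha/t_0<b\,w\cdot v<\ell\cdot v$, and put $\theta=(1+sb)w-s\ell$. Since $\partial\kappa(w)=v$, for small $s>0$ we have $\kappa(\theta)<0$ and $\theta\cdot\alpha>w\cdot\alpha$. Apply \eqref{mart}.
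\end{proof}

\subsection{Analysis of the expected sojourn time}
Write $e^{-w\cdot z}S(z)=\Phi_0(z)+\Phi(z)$, where
\[
\Phi(z)=\int_T^\infty\!\!\int_\U e^{-w\cdot y}\varphi_t(y-z-vt)\,dy\,dt
\]
and $\Phi_0$ is the same integral over $0<t<T$. Put $V=\sqrt u\,\prod_{i=1}^d(1+w_i\sqrt u)^{-1}$.

\begin{lem}\label{Lder}
Let $u\ge1$ and $n=|\beta|$. Locally uniformly in $\alpha\in\cA$, we have $\Phi(x)\ge cV$ and
\[
\sup_z|\partial^\beta\Phi(z)|\le C^{n+1}(n/u)^{n/2}V .
\]
If $n\le u$, then also $|\partial^\beta\Phi_0(x)|\le C^{n+1}(n/u)^{n/2}e^{-cu}V$.
\end{lem}

\begin{proof}
For the lower bound, restrict the integral to $0\le t-t_0u\le\sqrt u$ and $y=u(t_0v-\alpha)+y'$ with $y'\in[0,\sqrt u]^d$. There $w\cdot y=w\cdot y'$ and $\varphi_t(y-x-vt)\ge cu^{-d/2}$.

Cauchy's estimate on a polydisc of radius $\sqrt{nt}$ gives
\begin{equation}\label{gauss}
|\partial^\beta\varphi_t(z)|\le C^{n+1}(n/t)^{n/2}\prod_jt^{-1/2}e^{-cz_j^2/t}.
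\end{equation}
Insert this into $\partial^\beta\Phi$. Choose $i$ with $w_iv_i\ge w\cdot v/d$, so that $w_i,v_i\ge c$. For $j\ne i$ and $t\ge T$, the integral over $y_j$ is at most $C/(1+w_j\sqrt u)$. For every real $a$,
\[
\int_0^\infty t^{-1/2}e^{-c(a-v_it)^2/t}\,dt\le C/v_i .
\]
Hence the integral over $t$ and $y_i$ is bounded. Since $\sqrt u/(1+w_i\sqrt u)\ge c$, the bound for $\partial^\beta\Phi$ follows.

If $t\le T$ and $y\in\U$, then $w\cdot(y-x-vt)\ge u\,w\cdot\alpha/2$. By \eqref{gauss},
\[
|\partial^\beta\Phi_0(x)|\le C^{n+1}\int_0^T(n/t)^{n/2}e^{-2cu^2/t}\,dt .
\]
Finally, $t^{-n/2}e^{-cu^2/t}\le(Cn/u^2)^{n/2}\le(C/u)^{n/2}$ for $n\le u$, while $V\ge cu^{-d/2}$.
\end{proof}

The next lemma is a form of Laplace's method. It is proved in the Appendix.

\begin{lem}\label{Llap}
Let $\Gamma'\subset w^\perp$ be a polyhedral cone of dimension $l$. Let $\sigma$ be a signed measure on $\R^d$ with $\int e^{\delta|a|}|\sigma|(da)<\infty$, and put $\widehat\sigma(\theta)=\int e^{-\theta\cdot a}\sigma(da)$. Then
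\[
u^{\frac{d+|\beta|-l-1}2}\int\sigma(da)\int_T^\infty dt\int_{\Gamma'}(-\partial)^\beta\varphi_t\bigl(a+y+(t_0u-t)v\bigr)\,dy
\]
has the asymptotic expansion
\[
\sum_{\beta',j}u^{-\frac{|\beta'|+j}2}\,\frac{\partial^{\beta'}\widehat\sigma(0)}{\beta'!}\,C_{\beta+\beta',j}(\Gamma').
\]
The expansion is unchanged if any part of $\Gamma'\cap\{|y|\ge cu\}$ is removed.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Lemma \ref{Ldec}, the function
\[
\widetilde\Lambda(\theta)=\sum_{D\supset I}\theta^D\int_{\R^D}e^{-\theta\cdot y}f_D(y)\,dy
\]
is holomorphic near $w$. By Lemmas \ref{Lcap} and \ref{Ldec}, $\Lambda=(1-\kappa)\widetilde\Lambda$ at all $\theta>0$ near $w$. This is the analytic extension. At $\theta=w$ only the term $D=I$ remains. Lemma \ref{Lcap} for $Y_I$ then gives $\Lambda(w)=w^I\HI>0$.

(ii) By compactness it suffices to treat $\alpha$ near a fixed $\alpha_0\in\cA$. We keep the functions $f_D$ of $\alpha_0$ and let $w$ vary with $\alpha$. By continuity of $w$, we have $|e^{-w\cdot y}f_D(y)|\le Ce^{-\delta|y|}$ on $\R^D$, and $|\partial^\beta\widetilde\Lambda(w)|\le C^{|\beta|+1}\beta!$. Define
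\[
\mathcal L\phi=\sum_D\int_{\R^D}e^{-w\cdot y}f_D(y)\,\bigl[(w+\partial)^D\phi\bigr](x-y)\,dy .
\]
With $\Pi_t(z)=\PP\{z+Y(t)\in\U\}$ we have
\[
\E\,(f_D\chi^{D^c})(x+Y(t))=\int_{\R^D}f_D(y)\,(\partial^D\Pi_t)(x-y)\,dy,\qquad\int_T^\infty\Pi_t(z)\,dt=e^{w\cdot z}\Phi(z).
\]
So Lemmas \ref{Ldec} and \ref{Lneg}(a) give
\[
e^{-w\cdot x}P(u)=\mathcal L\Phi+O(e^{-cu}V).
\]

For small $\theta$, the functional $\mathcal L$ maps $e^{\theta\cdot(z-x)}$ to $\widetilde\Lambda(w+\theta)$. Hence it maps $(z-x)^\beta$ to $\partial^\beta\widetilde\Lambda(w)$. Let $\widetilde\Lambda_N(\theta)$ and $\Lambda_N(\theta)$ be the Taylor polynomials of degree $N-1$ of $\widetilde\Lambda(w+\theta)$ and $\Lambda(w+\theta)$. Let $R$ be $\Phi$ minus its Taylor polynomial of degree $N-1$ at $x$. Then
\[
\mathcal L\Phi=\widetilde\Lambda_N(\partial)\Phi(x)+\mathcal LR .
\]
Only derivatives $\partial^\beta R$ of order $j\le d$ occur in $\mathcal LR$. If $j>N$, then $\partial^\beta R=\partial^\beta\Phi$. If $j\le N$, Lemma \ref{Lder} gives
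\[
|\partial^\beta R(x-y)|\le\frac{|y|^{N-j}}{(N-j)!}\,C^{N+1}(N/u)^{N/2}V .
\]
Since $\int e^{-\delta|y|}|y|^n\,dy\le C^{n+1}n!$, we obtain $|\mathcal LR|\le(CN/u)^{N/2}V$.

Let $u\ge CN$ with $C$ large. By Lemma \ref{Lder}, $\widetilde\Lambda_N(\partial)\Phi_0(x)=O(e^{-cu}V)$. Off $\U$ we have $\kappa(\partial)S=0$, so $\kappa(w+\partial)(\Phi+\Phi_0)=0$ near $x$. The polynomial $\Lambda_N(\theta)-(1-\kappa(w+\theta))\widetilde\Lambda_N(\theta)$ has only terms of degrees $N$ and $N+1$, and the absolute values of its coefficients sum to at most $C^N$. By Lemma \ref{Lder} again,
\[
\bigl|(\Lambda_N-\widetilde\Lambda_N)(\partial)(\Phi+\Phi_0)(x)\bigr|\le(CN/u)^{N/2}V .
\]
Since $e^{-cu}\le(CN/u)^{N/2}$, we conclude that
\begin{equation}\label{almost}
\bigl|e^{-w\cdot x}P(u)-\Lambda_N(\partial)(\Phi+\Phi_0)(x)\bigr|\le(CN/u)^{N/2}V .
\end{equation}
The case $N=1$, together with $\Lambda(w)\ge c$ and $\Phi(x)\ge cV$, shows that $e^{-w\cdot x}P(u)\ge cV$ for large $u$. So \eqref{almost} implies \eqref{unif}.

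(i) For fixed $\alpha$, $V$ has order $u^{(1-m)/2}$ and $\Phi_0$ is negligible in \eqref{almost}. Apply Lemma \ref{Llap} to $\partial^\beta\Phi(x)$, with $\Gamma'=\Gamma$ and $\sigma(da)=e^{-w\cdot a}da$ on $[0,\infty)^I$. Indeed, the remaining variable, shifted by $u(\alpha-t_0v)$, ranges over $\{y\in\Gamma:y_J\ge u(\alpha-t_0v)_J\}$. Since $\Lambda(w+\theta)\widehat\sigma(\theta)=H(w+\theta)$, Leibniz's rule gives \eqref{expan} and \eqref{coef}.

If $K=\emptyset$, then $\Gamma=-\Gamma$. The substitution $(r,z)\to(-r,-z)$ shows that $C_{\beta,j}(\Gamma)=0$ when $|\beta|+j$ is odd.
\end{proof}

\subsection{Analysis of the equilibrium measure}
For $y\in F_i$ put $\cT f(y)=\int_{\partial\U}z_iQ(z-y)f(z)\,dz$, so that $\rho_n=\cT^n\rho_0$.

\begin{lem}\label{Leq}
$\cE$ has a density $\rho$ on $\partial\U$, and $\rho=\rho_0+\cT\rho$.
\end{lem}

\begin{proof}
Planar Brownian motion with drift does not hit points. So by \eqref{chung}, $\cE$ is carried by the facets. In the interior of $\U$ we have $\int G(z-x)\cE(dz)=1$. Apply $(\Sigma\partial_x)_i$, which maps $G(z-x)$ to $(z_i-x_i)Q(z-x)+\mu_iG(z-x)$. This gives
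\begin{equation}\label{inside}
\int(x_i-z_i)\,Q(z-x)\,\cE(dz)=\mu_i,\qquad x>0 .
\end{equation}
To justify the differentiation, note that by \eqref{bessel}
\begin{equation}\label{dom}
G(z-x)+|z-x|\,Q(z-x)\le CG(z)
\end{equation}
when $x$ is bounded and $|z-x|\ge\delta$, and that $\int G\,d\cE=1$.

Let $\phi$ be continuous with compact support in $F_i$. Put $x=y+\ve e_i$ in \eqref{inside} and integrate against $\phi(y)\,dy$. Then $\int\phi_\ve\,d\cE=\mu_i\int\phi$, where
\[
\phi_\ve(z)=(\ve-z_i)\int_{F_i}\phi(y)\,Q(z-y-\ve e_i)\,dy .
\]
The process $Y$ first reaches the hyperplane $\{z_i=a\}$ at time $t$ and place $z$ with density $|a|t^{-1}p_t(z)$. So $|a|Q(z)\,dz$ is its hitting distribution, which tends to $\delta_0$ as $a\to0$. Hence $|\phi_\ve|\le\sup|\phi|$, and $\phi_\ve(z)\to\phi(z)$ as $\ve\downarrow0$ if $z_i=0$. If $z_i>0$, the limit is $-z_i\int\phi(y)Q(z-y)\,dy$. Dominated convergence, with \eqref{dom} for large $z$, yields
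\[
\int_{F_i}\phi\,d\cE=\int_{F_i}\phi(y)\Bigl(\mu_i+\int z_iQ(z-y)\,\cE(dz)\Bigr)dy .\qedhere
\]
\end{proof}

Let $G_0(z)=e^{\langle\mu,z\rangle}G(z)$ and $Q_0(z)=e^{\langle\mu,z\rangle}Q(z)$. Both depend only on $\|z\|$. On the union of the facets define the kernel $\mathsf R(z,dy)=z_iQ_0(z-y)\,dy$, $y\in F_i$. For $\phi,f\ge0$ we have
\begin{equation}\label{dual}
\int\phi\,\cT^nf\,dy=\int dz\,f(z)\int\mathsf R^n(z,dy)\,e^{\langle\mu,y-z\rangle}\phi(y).
\end{equation}

\begin{lem}\label{Lker}
$\mathsf R1\le q_0:=1-2\PP\{X(1)\ge0\}$. For every $0<k'<k$ there are $C$ and $q<1$ such that
\[
\int\mathsf R^n(z,dy)\,e^{k'\|y-z\|}\le Cq^n\qquad\text{for all }z\text{ and }n .
\]
\end{lem}

\begin{proof}
Write $\Delta_\Sigma=\partial^\top\Sigma\partial$. Let $f$ be smooth, with $f$ and its derivatives of order $O(e^{k_1\|y\|})$ for some $k_1<k$. Fix $z$ in a facet. Since $\Sigma\partial_yG_0(z-y)=(z-y)Q_0(z-y)$ and $\Delta_\Sigma G_0=k^2G_0-2\delta_0$, the vector field
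\[
f(y)(z-y)Q_0(z-y)-G_0(z-y)\,\Sigma\partial f(y)
\]
has divergence $G_0(z-y)(k^2f-\Delta_\Sigma f)(y)$ for $y\ne z$. Apply the divergence theorem in $\U\setminus\{\|y-z\|<\ve\}$. The flux at infinity vanishes. The flux into the whole ellipsoid tends to $2f(z)$, so by symmetry the flux into the half-ellipsoid tends to $f(z)$. Therefore
\begin{equation}\label{green}
\mathsf Rf(z)=f(z)-\int_\U G_0(z-y)(k^2f-\Delta_\Sigma f)\,dy+\sum_i\int_{F_i}G_0(z-y)(\Sigma\partial f)_i\,dy .
\end{equation}
Take $f=1$. Since $z+\U\subset\U$ and $k^2\int_\U G_0=2\PP\{X(1)\ge0\}$, we get $\mathsf R1\le q_0$.

Next fix $z^0$ in a facet and $k'<k_2<k_1<k$. Let $f(y)=\E e^{k_1\langle AU,\,y-z^0\rangle}$, with $U$ uniform on the unit sphere. Then $\Delta_\Sigma f=k_1^2f$, and $f$ is an increasing function of $\|y-z^0\|$. So on $F_i$ the quantity $(\Sigma\partial f)_i$ is a non-negative multiple of $y_i-z^0_i\le0$. By \eqref{green}, $\mathsf Rf\le f$, and hence $\mathsf R^nf(z^0)\le1$. Since $f(y)\ge ce^{k_2\|y-z^0\|}$, H\"older's inequality gives the claim with $q=q_0^{1-k'/k_2}$.
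\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2} and Corollary \ref{C1}]
Fix $\delta>0$. The function
\[
\delta|y|+k\|y-z\|-\langle\mu,y-z\rangle
\]
is non-negative and homogeneous on $\U\times\U$. It can vanish only if $y=0$ and $z=-s\mu$ with $s\ge0$. This forces $z=0$, because $\mu\not\le0$. By compactness it is at least $c|z|$, even when $k$ is replaced by a slightly smaller $k'$. So \eqref{dual} and Lemma \ref{Lker} give, for $f\ge0$,
\[
\int e^{-\delta|y|}\,\cT^nf(y)\,dy\le Cq^n\int e^{-c|z|}f(z)\,dz .
\]
The right side is finite for $f=1$ and for $f=\rho$. Iterating Lemma \ref{Leq} gives $\rho-\sum_{n<N}\rho_n=\cT^N\rho$. Thus $\sum\rho_n$ converges geometrically to $\rho$ in $L^1(e^{-\delta|y|}dy)$, for every $\delta>0$.

If $\alpha\not\le0$, then $G(y+u\alpha)\le Ce^{-\langle\mu,y\rangle-k\|y\|}\le Ce^{-\delta|y|}$ on $\U$. With \eqref{chung} this proves (i). Part (ii) is (i) for $Y_I$, combined with Lemma \ref{Lcap}.

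For $m=1$ and $I=\{i\}$, Lemma \ref{Lcap} gives $\HI=\mu_i$. For $m\ge2$, apply Lemma \ref{Leq} to $Y_I$. It gives $\rho\ge\max(\mu_i,0)$ on $F_i$, and the bounds in (iii) follow by integration. To see that they are optimal, let $\Sigma$ be the identity and $\mu=(1,\dots,1)$. Every $w\ge0$ with $w\ne0$ and $\kappa(w)=0$ is the maximizer for $\alpha=w-\mu$. Let such a $w>0$ tend to $2e_1$. Then $m=d$, and by Theorem \ref{T1}
\[
\HI\prod_iw_i=\Lambda(w)\to\Lambda(2e_1)=2=\lim\mu\cdot w .
\]

In the setting of Corollary \ref{C1}, $\langle\mu,y-z\rangle-w\cdot y\le-a\cdot z$ on $\U\times\U$. So the corollary follows from \eqref{dual} and $\mathsf R1\le q_0$.
\end{proof}

\subsection{Analysis of $P_I(u)$}

\begin{lem}\label{LKL}
Let $\V\subset\R^d$, $d\ge2$, be a closed convex cone with non-empty interior. Suppose that $w\cdot y>0$ on $\V\setminus\{0\}$, that $\kappa(w)=0$, and that $\alpha=t_0v$ with $v=\Sigma w-\mu$ and $t_0>0$. Then there are $c_*>0$ and a positive random variable $\xi$ with a finite exponential moment such that
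\[
P_\V(u)=c_*u^{\frac{1-d}2}e^{-u\,w\cdot\alpha}\,\E\psi_\xi(\|\alpha\|\|\mu\|u),\qquad u>0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction.} Put $\mathcal C=A^{-1}\V$, $r=\|\alpha\|\|\mu\|u$ and $\nu=d/2-1$. The vectors $\omega=-A^{-1}v/k$ and $\omega'=-A^{-1}\mu/k$ lie on the unit sphere $\mathbb S$, and $r(1+\omega\cdot\omega')=u\,w\cdot\alpha$. Let $W$ be a standard Brownian motion started at $r\omega$, and let $\tau$ be its hitting time of $\mathcal C$. Scaling and Girsanov's theorem give
\begin{equation}\label{girs}
P_\V(u)=e^{-r\omega\cdot\omega'}\,\E e^{\omega'\cdot W(\tau)-\tau/2}.
\end{equation}
For $z\in\mathcal C\cap\mathbb S$ we have $\omega\cdot z+\omega'\cdot z=-w\cdot Az/k<0$. In terms of geodesic distance this says $\dist(\omega,z)+\dist(z,\omega')>\pi$. In particular $\omega'\notin\mathcal C$. By compactness there are $D>\pi$ and a neighbourhood $O\subset\mathbb S$ of $\omega'$, at positive distance from $\mathcal C$, such that
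\[
\dist(\omega,z)+\dist(z,o)\ge D,\qquad z\in\mathcal C\cap\mathbb S,\ o\in O .
\]

\emph{Step 2: an estimate on the sphere.} Let $\Theta$ be Brownian motion on $\mathbb S$ started at $\omega$. Let $\mathfrak p_a$ be its heat kernel and $\zeta$ its hitting time of $\mathcal C$. For $s>0$ put
\[
\mathfrak g_s(z,o)=\int_0^\infty e^{-(s^2+\nu^2)a/2}\,\mathfrak p_a(z,o)\,da,\qquad
\mathfrak h_s(o)=\E\bigl[e^{-(s^2+\nu^2)\zeta/2}\,\mathfrak g_s(\Theta_\zeta,o)\bigr]>0 .
\]
By the Li--Yau bound \cite{LY}, for every $0<b<1$,
\[
\mathfrak p_a(z,o)\le C_b\bigl(1+a^{-(d-1)/2}\bigr)e^{-b\dist(z,o)^2/(2a)} .
\]
For $z\in\mathcal C\cap\mathbb S$ and $o\in O$ the distance is bounded below, so the prefactor can be absorbed by changing $b$. Since $s^2a+\dist^2/a\ge2s\dist$, it follows that $\mathfrak g_s(z,o)\le Cs^{-2}e^{-bs\dist(z,o)}$.

The function $f(z)=\arccos(b\,\omega\cdot z)-\arccos b$ is smooth on $\mathbb S$ and vanishes at $\omega$. Its gradient has length at most $b$. So $\Delta_{\mathbb S}e^{sf}\le s^2e^{sf}$ for large $s$, and then $\E e^{sf(\Theta_\zeta)-s^2\zeta/2}\le1$. As $b\uparrow1$, $f$ tends uniformly to $\dist(\omega,\cdot)$. Fix $b$ so that $f(z)+b\dist(z,o)\ge\pi+\delta$ for all $z\in\mathcal C\cap\mathbb S$ and $o\in O$. We obtain
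\begin{equation}\label{decay}
s\sinh(\pi s)\,\mathfrak h_s(o)\le Ce^{-\delta s},\qquad s>0,\ o\in O .
\end{equation}

\emph{Step 3: separation of variables.} We use the skew product \cite[\S7.15]{IM}. In the clock $a$ given by $dt=e^{2Z_a}da$, we have $W=e^{Z_a}\Theta_a$. Here $Z$ is a Brownian motion with drift $\nu$, started at $\ln r$ and independent of $\Theta$. The operator $\frac12(\partial_x^2-e^{2x})$ on $\R$ has the heat kernel
\[
\mathfrak q_a(x,x')=\frac2{\pi^2}\int_0^\infty e^{-s^2a/2}\,\BK_{\mathrm is}(e^x)\BK_{\mathrm is}(e^{x'})\,s\sinh(\pi s)\,ds ;
\]
this is its Kontorovich--Lebedev expansion, see \cite{SY}.

Consider the measure $\E\int_\tau^\infty e^{-t/2}\,\mathbf 1\{W(t)\in\cdot\}\,dt$. Its density at $y$ is $\E[e^{-\tau/2}G_1(y-W(\tau))]$, where $G_1(y)=2(2\pi)^{-d/2}|y|_2^{-\nu}\BK_\nu(|y|_2)$ and $|\cdot|_2$ is the Euclidean norm. By the skew product and the formulas of Girsanov and Feynman--Kac, the density at $y=r'o$ is also
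\[
(rr')^{-\nu}\int_0^\infty e^{-\nu^2a/2}\,\mathfrak q_a(\ln r,\ln r')\,\E[\mathfrak p_{a-\zeta}(\Theta_\zeta,o);\zeta<a]\,da .
\]
Fubini's theorem applies by \eqref{decay} and $|\BK_{\mathrm is}|\le\BK_0$. It gives
\begin{equation}\label{KLgreen}
\E\bigl[e^{-\tau/2}G_1(r'o-W(\tau))\bigr]=\frac{2(rr')^{-\nu}}{\pi^2}\int_0^\infty\BK_{\mathrm is}(r)\BK_{\mathrm is}(r')\,s\sinh(\pi s)\,\mathfrak h_s(o)\,ds
\end{equation}
for almost all $r'>0$ and $o\in O$. Both sides are continuous, so \eqref{KLgreen} holds for $o=\omega'$ and all $r'$.

\emph{Step 4: the limit $r'\to\infty$.} Divide \eqref{KLgreen} by $G_1(r'\omega')$. For $z\in\mathcal C$ we have $|r'\omega'-z|_2\ge\max(cr',\,r'-\omega'\cdot z)$. So the ratio $G_1(r'\omega'-z)/G_1(r'\omega')$ is at most $Ce^{\omega'\cdot z}$ for $r'\ge1$, and it tends to $e^{\omega'\cdot z}$. The ratio $\BK_{\mathrm is}(r')/\BK_\nu(r')$ has modulus at most $1$ and tends to $1$. By dominated convergence,
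\[
\E e^{\omega'\cdot W(\tau)-\tau/2}=\frac{(2\pi)^{d/2}}{\pi^2}\,r^{-\nu}\int_0^\infty\BK_{\mathrm is}(r)\,s\sinh(\pi s)\,\mathfrak h_s(\omega')\,ds .
\]
Insert this into \eqref{girs}, and let $\xi$ have density proportional to $s\sinh(\pi s)\,\mathfrak h_s(\omega')$.
\end{proof}

The next lemma concerns Hankel's classical expansion of $\BK_{\mathrm is}$. A short proof is in the Appendix.

\begin{lem}\label{Lpsi}
Let $a_n(s)=\frac1{2^nn!}\prod_{j=0}^{n-1}\bigl(s^2+(j+\frac12)^2\bigr)$. For $s\in\R$, $r>0$ and $N\ge0$,
\[
\Bigl|\psi_s(r)-\sum_{n<N}(-1)^na_n(s)r^{-n}\Bigr|<a_N(s)r^{-N}.
\]
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $m\ge2$, and apply Lemma \ref{LKL} to $Y_I$ and the $m$-dimensional orthant. By Lemma \ref{Lpsi}, $\E\psi_\xi(r)\to1$ as $r\to\infty$. Comparison with Theorem \ref{T1}(i) identifies $c_*$ and gives $P_I(u)=\widehat P(u)\,\E\psi_\xi(\lambda u)$.

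Let $r_N$ be the middle expression in \eqref{envel}. Lemma \ref{Lpsi} gives $|r_N|<b_Nu^{-N}$. Since $r_0>0$ and $r_{N+1}=b_Nu^{-N}-r_N$, all $r_N$ are positive. This proves \eqref{envel} and the lower bound in \eqref{b1}. The upper bound in \eqref{b1} is proved in the Appendix.

Clearly $P\le P_I$. If $m=1$, then $P_I=\widehat P$. Otherwise $P_I<\widehat P$ by \eqref{envel} with $N=0$. The last claim of (i) follows from Lemma \ref{Lneg}(b) with $\ell=e_j$, $j\in J$.
\end{proof}

\subsection{Analysis of general polyhedral cones}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Put $I=\{j:\ell_j\perp F\}$ and $J=\{j:\ell_j\cdot y^*>0\}$, and let $K$ contain the other indices. For $D\supset I$ let $N_D=\{y:\ell_j\cdot y=0,\ j\in D\}$. Then $N_I$ is the span of $F$, and $\dim N_D<d-m$ for $D\ne I$. The $\ell_j$ with $j\in I$ generate the smallest face of $\V^*$ containing $w$. Hence $w=\sum_{j\in I}\bar w_j\ell_j$ with all $\bar w_j>0$.

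Formula \eqref{renew} and Lemma \ref{Lneg} hold for $\V$ with the same proofs. By Lemma \ref{Lneg}(b), dropping the constraints in $J$ increases $P_\V$ by a negligible amount. The new cone is invariant under translation along $y^*$. So we may assume that $J=\emptyset$ and $\alpha=t_0v$. Then
\begin{equation}\label{poly}
e^{\gh u/2}P_\V(u)=\int_{t_0u/2}^\infty\int e^{-w\cdot y}\eta(y)\,\varphi_t\bigl(y+(t_0u-t)v\bigr)\,dy\,dt+O(e^{-cu}).
\end{equation}
Apply Lemma \ref{Ldec} to the process $(\ell_j\cdot Y)_j$ and the vector $\bar w$. It writes $e^{-w\cdot y}\eta(y)$ as a sum over $D\supset I$ of terms
\[
\phi_D(a)\prod_{j\notin D}\chi_j,\qquad\chi_j=\mathbf 1\{\ell_j\cdot y\ge0\},\qquad|\phi_D(a)|\le Ce^{-\delta|a|},
\]
where $y=a+y'$ with $y'\in N_D$ and $a\perp N_D$. Also $\phi_I>0$.

Suppose that $\sum_{j\in E}s_j\ell_j$ vanishes on $N_D$, with all $s_j\ne0$. For fixed $a$ the sum $\sum_{j\in E}s_j\,\ell_j\cdot y$ is constant. After a common change of sign we may assume that it is not positive. Its terms cannot all be positive, so almost everywhere
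\[
\prod_{s_j>0}\chi_j\prod_{s_j<0}(1-\chi_j)=0 .
\]
This expresses $\prod_{j\in E}\chi_j$ through shorter products. By repeating the step, we write $\prod_{j\notin D}\chi_j$ as a combination of products whose $\ell_j$ are linearly independent on $N_D$. The coefficients depend only on the signs of finitely many linear forms in $a$. Each such product is the indicator of a fixed full-dimensional cone in $N_D$, shifted by a linear function of $a$.

Thus the integral in \eqref{poly} is a finite sum of integrals covered by Lemma \ref{Llap}, with $\beta=0$ and $l=\dim N_D$. This proves the expansion. Only $D=I$ contributes to $c_0$. The scaling and the bound in the proof of Lemma \ref{Llap} give, by dominated convergence,
\[
c_0=C_{0,0}\bigl(\{z\in N_I:\ell_j\cdot z\ge0,\ j\in K\}\bigr)\int_{N_I^\perp}\phi_I(a)\,da>0 .
\]

If $y^*$ lies in the relative interior of $F$, then $K=\emptyset$. Project orthogonally onto $N_I^\perp$. For $m=1$ the hitting probability is exactly exponential. For $m\ge2$ the hypotheses of Lemma \ref{LKL} hold and $c_*=c_0$. The upper bound follows, since $|\psi_s|<1$ by Lemma \ref{Lpsi}.
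\end{proof}

\section{Appendix}

\subsection{The optimization problem}

\begin{proof}[\bf Proof of Lemma \ref{Lopt}]
If $\alpha\notin\cA$, the separation theorem gives $s\in[0,1]$ with $(1-s)\alpha+s\mu\in-\U$. For every $t>0$,
\[
P(u)\ge\PP\{X(1)\in u\alpha/\sqrt t+\mu\sqrt t+\U\}.
\]
Take $t=us/(1-s)$, understood as a limit if $s$ is $0$ or $1$. This gives $P(u)\ge\PP\{X(1)\in\U\}>0$.

Let $\alpha\in\cA$, with a corresponding $\theta$. Small positive multiples of $\theta$ satisfy $\kappa<0$. So the maximum is positive and Slater's condition holds. By \eqref{mart}, $P(u)\to0$. Every maximizer satisfies $\kappa(w)=0$, since otherwise it could be scaled up. Strict convexity of $\kappa$ gives uniqueness, and compactness then gives continuity in $\alpha$. From $\kappa(w)=0$ we get $w\cdot v=w\cdot\mu=\frac12w^\top\Sigma w>0$. The rest of \eqref{KKT} consists of the Karush--Kuhn--Tucker conditions.

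By quadratic duality,
\[
\min_{y\ge\alpha+\mu t}\frac{\|y\|^2}{2t}=\max_{\theta\ge0}\bigl(\theta\cdot\alpha-t\kappa(\theta)\bigr)\ge w\cdot\alpha .
\]
Equality requires that $w$ attain the maximum. Differentiating along $w$ then gives $t=t_0$. For $t=t_0$, the point $y=t_0\Sigma w$ is feasible and gives equality. It is unique by strict convexity.
\end{proof}

\subsection{Proof of Lemma \ref{Llap}}
Put $\ve=u^{-1/2}$, $t=t_0u+r/\ve$ and $y=z/\ve$. The expression becomes the integral of $\Psi(\ve)$ with respect to $\sigma(da)\,dr\,dz$ over $r\ge-t_0/(2\ve)$ and $z\in\Gamma'$, where
\[
\Psi(s)=\bigl[(-\partial)^\beta\varphi_{t_0+sr}\bigr](z-rv+sa).
\]
Since $w\cdot z=0<w\cdot v$, we have $|z-rv|\ge c(|z|+|r|)$. For $t\ge t_0/2$, each space-time derivative of $\varphi_t(y)$ is bounded by $Ce^{-c|y|^2/t}\le Ce^{-c(2|y|-t)}$. Therefore, for fixed $n$, small $\ve$ and $0\le s\le\ve$,
\[
|\Psi^{(n)}(s)|\le Ce^{\delta|a|-c(|z|+|r|)} .
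\]
So Taylor's formula for $\Psi$ at $0$ may be integrated term by term. In each term, changing the domain where $|z|+|r|\ge c/\ve$ costs $O(e^{-c/\ve})$. Since $\int a^{\beta'}\sigma(da)=(-\partial)^{\beta'}\widehat\sigma(0)$, the coefficients are as stated.\qed

\subsection{Proof of Lemma \ref{Lpsi}}
Let $p$ be the Legendre function $P_{-1/2+\mathrm is}$. It is real on $[1,\infty)$, and $p(1)=1$. By \cite[7.141.5]{GR},
\[
\psi_s(r)=r\int_0^\infty e^{-rx}p(1+x)\,dx .
\]
Differentiating Legendre's equation $n$ times shows that $f=p^{(n)}$ satisfies
\[
(x^2-1)f''+2(n+1)xf'+d_nf=0,\qquad d_n=s^2+(n+\tfrac12)^2 .
\]
At $x=1$ this gives $p^{(n)}(1)=(-1)^na_n(s)$ by induction. The function $(x^2-1)f'^2+d_nf^2$ has derivative $-(4n+2)xf'^2$, and $f'(1)\ne0$. Hence $|p^{(n)}(x)|<a_n(s)$ for $x>1$. Now integrate by parts $N$ times.\qed

\subsection{Proof of the upper bound in \eqref{b1}}
We may assume $m=d$. Then $\lambda=t_0k^2$ and $b_1=-c_2/c_0$. Let $Z$ have distribution $e^{-w\cdot y}\cE(dy)/L(w)$, and put $a=\langle v,Z\rangle$. Let $\mathcal N$ be an independent standard normal variable and $r=\sqrt{t_0}\,\mathcal N/k$. With $f(\ve)=\ln\varphi_{t_0+\ve r}(\ve Z-rv)$, formula \eqref{coef} reads $c_2/c_0=\frac12\E[f'(0)^2+f''(0)]$. Differentiation gives
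\[
f'(0)=\lambda^{-1/2}\mathcal N\bigl(a-\tfrac m2+\tfrac12\mathcal N^2\bigr),\qquad
f''(0)=\lambda^{-1}\bigl((\tfrac m2-2a)\mathcal N^2-\mathcal N^4-k^2\|Z\|^2\bigr).
\]
Averaging over $\mathcal N$, we find
\[
b_1=\frac1{2\lambda}\,\E\Bigl[k^2\|Z\|^2+\frac{m-1}2-\Bigl(a-\frac{m-1}2\Bigr)^2\Bigr]\le\frac{\E\|Z\|^2}{2t_0}+\frac{m-1}{4\lambda}.
\]
Let $s>0$. A last exit from $\U$ at a point of $\U+se_i$ is also a last exit from $\U+se_i$. So by \eqref{chung}, on $\U+se_i$ the measure $\cE$ is dominated by its translate by $se_i$. This gives $\PP\{Z_i\ge s\}\le e^{-w_is}$. Since $Z\ge0$, the Cauchy--Schwarz inequality gives $0\le\E Z_iZ_j\le2/(w_iw_j)$, and the bound follows.\qed

\end{document}
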